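\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}

\begin{document}

\title{Sharp existence conditions for the $p$-Laplacian:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\smallskip\noindent
Edward, Hudson and Leckband found the sharp lower bound on $\|V_+\|_r$
that must hold if $-\Delta_pu=V|u|^{p-2}u$ has a nontrivial solution in
$W^{1,p}_0(D)$. We derive their theorem from a single lemma on the energy
of a fixed potential, which gives both the bound and the equation for the
optimal pair. The same lemma settles the endpoint and Orlicz cases without
explicit examples, and shows that the endpoint bounds are sharp on every
bounded domain.

\section{Introduction}

Let $D\subset\R^n$, $n\ge1$, be a nonempty bounded open set with arbitrary
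boundary. For $1<p<\infty$, write
$\Delta_pu={\rm div}(|\nabla u|^{p-2}\nabla u)$. We ask how small a real
potential $V$ can be if
\begin{equation}\label{pde}
-\Delta_pu=V|u|^{p-2}u,\qquad u\in W^{1,p}_0(D),
\end{equation}
has a nontrivial distributional solution, possibly complex-valued. Answers
to this question are often called Lyapunov inequalities; see \cite{CMV} and
\cite{Ti} for $p=2$, and \cite{DP} for general $p$. The sharp $L^r$ answer
was given by Edward, Hudson and Leckband \cite{EHL}, following the case
$p=2$ in \cite{DEHL}.

To state it, give $W=W^{1,p}_0(D)$ the norm $\|\nabla v\|_p$ and let $B$ be
its closed unit ball. For $1\le r\le\infty$, define $q$ and $K$ by
$$\frac1r+\frac pq=1,\qquad K=K_{q,p}=\sup_{v\in B}\|v\|_q .$$
An {\it extremal} is a function $u_*\in W$ with $\|\nabla u_*\|_p=1$ and
$\|u_*\|_q=K$.

\begin{Thm}\label{main}
Let $\max(1,n/p)<r\le\infty$. If $V\in L^r(D)$ and \eqref{pde} has a
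nontrivial solution, then
\begin{equation}\label{bound}
K^p\|V_+\|_r\ge1 .
\end{equation}
Nonnegative extremals exist. Each such $u_*$ solves \eqref{pde} with the
potential
$$V_*=u_*^{q-p}/\|u_*\|_q^q ,$$
and $V_*$ gives equality in \eqref{bound}.
\end{Thm}

For $p<n$ this is Theorem 1.1 of \cite{EHL}, together with the existence of
extremals. For general $p$ it is their Theorem 2.2. When $r=\infty$, $V_*$
is the constant $K^{-p}$.

The proof in \cite{EHL} obtains \eqref{bound} from a Green's identity
(Lemma 5.4 there). For sharpness it takes the Euler--Lagrange equation of
the Sobolev quotient (Lemma 5.3 there), reads off $V_*$, and checks for
equality at each step, including H\"older's inequality. We reverse the
order. We write down $V_*$ first and keep it fixed, and the estimate behind
\eqref{bound} then shows that $u_*$ minimizes the energy of $V_*$. The two
auxiliary results are thereby replaced by one short lemma, and the $L^q$
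norm is never differentiated.

We still use the H\"older and Sobolev inequalities for the bound and
Rellich's theorem for the existence of $u_*$, as \cite{EHL} does. So for
Theorem \ref{main} alone, whose proof was already brief, the saving is
modest. It is much larger for the companion theorems, since the same lemma
also replaces the following parts of \cite{EHL}:
\begin{itemize}
\item for $r=n/p>1$, Talenti's description of the Sobolev extremals and
the three-piece radial construction;
\item for $r=1$ and $p>n$, a second Euler--Lagrange computation,
symmetrization, and a smoothing of the radial extremal;
\item for $r<n/p$, the explicit counterexamples;
\item for $p=n$, a third Euler--Lagrange computation and the Orlicz form of
Green's identity.
\end{itemize}
Moreover, the endpoint sharpness and the counterexamples, obtained on balls
in \cite{EHL}, hold here on every $D$. We do not treat Theorem 3.6 or
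Section 4 of that paper.

The ideas being combined are known. Optimizing over the potential and the
function in either order is standard in Keller's eigenvalue problem
\cite{Ke}; see \cite[Section 2.2]{CFL}. For $p=2$, the introduction of
\cite{DEHL} remarks that $u_*$ solves two optimization problems. It refers
for this to \cite{H}, which we have not seen and which may be the closest
precedent for our argument. The energy $Q_V$ below, and the principle that
its zeros are solutions when it is nonnegative, are familiar from
criticality theory \cite{PT}. Working from a weighted inequality such as
\eqref{form} appears for $p=2$ in \cite{S}, and first eigenfunctions of
chosen weights are used to test optimality in \cite{DP}.

Section 2.1 contains the whole proof of Theorem \ref{main}. The other
exponents are treated in the rest of Section 2, and the Orlicz bound in
Section 3. The appendix states the standard facts that we quote.

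\section{$L^r$ lower bounds}

Integrals are over $D$ unless stated otherwise, and $|a|^{p-2}a$ means $0$
when $a=0$. The energy of a potential $V$ is
$$Q_V(v)=\int|\nabla v|^p-\int V|v|^p,\qquad v\in W.$$

\subsection{The basic theorem}

\begin{Lemma}\label{key}
Let $V$ be real and integrable, and suppose that for some constant $C$
\begin{equation}\label{form}
\int|V||v|^p\le C\|\nabla v\|_p^p\qquad\mbox{for all } v\in W.
\end{equation}
{\rm(a)} Every solution of \eqref{pde} is a zero of $Q_V$.\\
{\rm(b)} If $Q_V\ge0$ on $W$, then every zero of $Q_V$ is a solution of
\eqref{pde}.
\end{Lemma}

\noindent{\it Proof.} Fix $u\in W$, and for $\psi\in W$ put
$$L(\psi)=\int|\nabla u|^{p-2}\nabla u\cdot\nabla\bar\psi
-\int V|u|^{p-2}u\bar\psi .$$
For complex scalars or vectors $a,b$ and $|t|\le1$, we have
$|a+tb|^{p-1}|b|\le2^p(|a|^p+|b|^p)$. With \eqref{form}, this shows that
$L$ is bounded on $B$, and it justifies differentiating under the integral
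sign:
$$\frac d{dt}Q_V(u+t\psi)\Big|_{t=0}=p\,{\rm Re}\,L(\psi).$$
Since $L$ is continuous and $C_0^\infty(D)$ is dense in $W$, $u$ is a
solution exactly when $L=0$. In that case $Q_V(u)=L(u)=0$, which is (a). If
$Q_V\ge0=Q_V(u)$, then the derivative vanishes in the directions $\psi$ and
$i\psi$, so $L=0$. This is (b). $\Box$

\bigskip\noindent{\it Proof of Theorem \ref{main}.} The range of $r$ gives
$q<\infty$ and $1/q>1/p-1/n$. So $B$ is compact in $L^q(D)$ by Rellich's
theorem (see (A2) in the appendix). Hence $K<\infty$, and $\|v\|_q$ attains
its maximum on $B$ at some $v$. Then $|v|$ is a nonnegative extremal.

H\"older's inequality gives
$\int|V||v|^p\le K^p\|V\|_r\|\nabla v\|_p^p$, which is \eqref{form}.
Applied to $V_+$, it gives
\begin{equation}\label{est}
Q_V(v)\ge\big(1-K^p\|V_+\|_r\big)\,\|\nabla v\|_p^p .
\end{equation}
By Lemma \ref{key}(a), a nontrivial solution makes the left side zero, and
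\eqref{bound} follows.

For a nonnegative extremal $u_*$, we have $\|V_*\|_r=K^{q-p}/K^q=K^{-p}$
and $\int V_*u_*^p=1$. The first identity is equality in \eqref{bound}, and
by \eqref{est} it gives $Q_{V_*}\ge0$. The second says that
$Q_{V_*}(u_*)=0$. By Lemma \ref{key}(b), $u_*$ is a solution. $\Box$

\bigskip\noindent{\bf Remark:} The proofs of \eqref{est} and \eqref{bound}
apply to any $r\ge1$ for which $K<\infty$.

\subsection{The remaining exponents}

Now let $1\le r\le\max(1,n/p)$. Then $K$ is finite in just two cases: $p<n$
with $r=n/p$, and $p>n$ with $r=1$. The next result contains Theorems 2.1
and 2.5 of \cite{EHL}.

\begin{Thm}\label{end}
Let $1\le r\le\max(1,n/p)$.\\
{\rm(a)} The infimum of $\|V\|_r$, over the bounded $V\ge0$ for which
\eqref{pde} has a nontrivial solution, is $K^{-p}$. This means $0$ when
$K=\infty$.\\
{\rm(b)} If $K<\infty$, then $K^p\|V_+\|_r>1$ for every $V\in L^r(D)$ for
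which \eqref{pde} has a nontrivial solution.
\end{Thm}

\noindent{\it Proof of (a).} By the remark above, the infimum is at least
$K^{-p}$. Let $0<c<K^p$, and choose $v\in B$ with $\|v\|_q^p>c$. There is a
bounded $G\ge0$ with $\|G\|_r=1$ and $\int G|v|^p>c$. Indeed, take a
multiple of $\min(|v|,k)^{q-p}$ with $k$ large if $r>1$, and a multiple of
the indicator of $\{|v|^p>c\}$ if $r=1$.

Since $B$ is compact in $L^p(D)$, the functional $w\mapsto\int G|w|^p$
attains its maximum $m>c$ on $B$, at some $u\ne0$. The bounded potential
$V=G/m$ satisfies \eqref{form}, $Q_V\ge0$ and $Q_V(u)=0$. So $u$ is a
solution by Lemma \ref{key}(b), and $\|V\|_r<1/c$. Let $c\uparrow K^p$.
$\Box$

\bigskip\noindent{\it Proof of (b) for $p<n$.} Suppose $u$ is a nontrivial
solution and $K^p\|V_+\|_r=1$. Extend $w=|u|$ and $V_+$ by zero to a ball
$D'\supset\overline D$. Here $q=np/(n-p)$, so the quotient
$\|v\|_q/\|\nabla v\|_p$ is invariant under translations and dilations.
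Each of $D$ and $D'$ contains a scaled copy of the other, so they have the
same constant $K$.

By \eqref{est}, $Q_{V_+}\ge0$ on $W^{1,p}_0(D')$, while
$Q_{V_+}(w)\le Q_V(u)=0$. So Lemma \ref{key}(b) gives
$-\Delta_pw=V_+w^{p-1}$ in $D'$. Test this with a function in
$C_0^\infty(D')$ equal to $1$ on $D$. The left side contributes $0$, so
$V_+w=0$ a.e. Then $\|\nabla w\|_p^p=Q_{V_+}(w)=0$, a contradiction. $\Box$

\bigskip
The case $p>n$ of (b) is included in Theorem \ref{meas} below.

\subsection{Measure potentials for $p>n$}

Let $p>n$ and $q=\infty$. Functions in $W$ are then continuous, so $V$ may
be a finite signed measure on $D$, with $\int Vf$ read as $\int f\,dV$.
Lemma \ref{key} and \eqref{est} hold with the same proofs, with $V_+(D)$ in
place of $\|V_+\|_1$. Together with Theorem \ref{end}(a), the following
gives Theorem 2.4 of \cite{EHL}.

\begin{Thm}\label{meas}
If \eqref{pde} has a nontrivial solution for a finite signed measure $V$,
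then $K^pV_+(D)\ge1$. Equality holds for $V=K^{-p}\delta_z$ with a suitable
$z\in D$. Whenever equality holds, $V_+$ is a point mass, so
$V\notin L^1(D)$.
\end{Thm}

\noindent{\it Proof.} The inequality follows from \eqref{est} and Lemma
\ref{key}(a). Since $B$ is compact in $C(\overline D)$, there are $u\in B$
and $z\in D$ with $|u(z)|=K$. For any such pair, the energy of
$K^{-p}\delta_z$ is nonnegative and vanishes at $u$. By Lemma \ref{key}(b),
$$-\Delta_pu=K^{-p}|u(z)|^{p-2}u(z)\,\delta_z .$$
This proves the second claim. It also shows that $u$ determines $z$, so a
function in $B$ has modulus $K$ at no more than one point (compare
\cite{EP}).

Finally, suppose $K^pV_+(D)=1$, and let $u$ be a solution with
$\|\nabla u\|_p=1$. Then
$$1=\int|u|^p\,dV\le\int|u|^p\,dV_+\le K^pV_+(D)=1 .$$
So $V_+$ is carried by $\{|u|=K\}$, which is a single point. $\Box$

\section{The case $p=n$: Orlicz lower bounds}

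Let $p=n\ge2$ and $\beta=n\sigma^{1/(n-1)}$, where $\sigma$ is the area of
the unit sphere in $\R^n$. Following \cite{EHL}, fix $0<\alpha<\beta^{n-1}$
and set
$$M(t)=\int_0^{\alpha t}\big(e^{\tau^{1/(n-1)}}-1\big)\,d\tau,\qquad
N(s)=\int_0^{s/\alpha}\log^{n-1}(1+\tau)\,d\tau .$$
The two integrands are inverse functions, so Young's inequality reads
\begin{equation}\label{young}
ts\le M(t)+N(s),\qquad\mbox{with equality when } s=M'(t).
\end{equation}
Since $\alpha^{1/(n-1)}<\beta$, there are $\gamma>1$ and $C$ with
$M(t)^\gamma\le(tM'(t))^\gamma\le C\exp(\beta t^{1/(n-1)})$. By Moser's
inequality (A3),
\begin{equation}\label{ui}
M(|v|^n)\ \mbox{ and }\ |v|^nM'(|v|^n)\ \mbox{ are bounded in }
L^\gamma(D),\mbox{ uniformly for } v\in B .
\end{equation}
Define
$$\kappa=\sup_{v\in B}\int M(|v|^n),\qquad
\|V\|_N=\inf_{\lambda>0}\Big\{\lambda+\frac\lambda\kappa
\int N\Big(\frac{|V|}\lambda\Big)\Big\}.$$
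The constant $\kappa\in(0,\infty)$ is written $K_M|D|$ in \cite{EHL}. The
norm $\|V\|_N$ is finite exactly when $V\in L\log^{n-1}L(D)$. We now recover
Lemma 3.1 and Theorem 3.2 of \cite{EHL}.

\begin{Thm}\label{orl}
If $V\in L\log^{n-1}L(D)$ and \eqref{pde} has a nontrivial solution, then
$\kappa\|V_+\|_N\ge1$. The supremum $\kappa$ is attained at some
$u_*\ge0$. Each such $u_*$ solves \eqref{pde} with
$$V_*=M'(u_*^n)/\omega,\qquad\mbox{where }\ \omega=\int u_*^nM'(u_*^n),$$
and $\kappa\|V_*\|_N=1$.
\end{Thm}

\noindent{\it Proof.} For $v\in B$, integrate \eqref{young} with $t=|v|^n$
and $s=|V|/\lambda$, multiply by $\lambda$, and take the infimum over
$\lambda$. This gives $\int|V||v|^n\le\kappa\|V\|_N$, and so \eqref{form}
holds. Applied to $V_+$, it gives
\begin{equation}\label{est2}
Q_V(v)\ge\big(1-\kappa\|V_+\|_N\big)\,\|\nabla v\|_n^n,\qquad v\in W.
\end{equation}
The lower bound now follows from Lemma \ref{key}(a).

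By (A2), some maximizing sequence for $\kappa$ converges a.e.\ to a
function $v\in B$. By \eqref{ui} and Vitali's convergence theorem, $v$ is a
maximizer, and hence so is $|v|$.

Let $u_*\ge0$ be any maximizer. Then $\|\nabla u_*\|_n=1$, because $M$ is
strictly increasing, and $0<\omega<\infty$ by \eqref{ui}. Integrating the
case of equality in \eqref{young} gives
$\omega=\kappa+\int N(\omega V_*)$. So the choice $\lambda=1/\omega$ shows
that $\kappa\|V_*\|_N\le1$, and $Q_{V_*}\ge0$ by \eqref{est2}. Also
$Q_{V_*}(u_*)=0$, by the definition of $\omega$. By Lemma \ref{key}(b),
$u_*$ is a solution, and the lower bound then forces $\kappa\|V_*\|_N=1$.
$\Box$

\section{Appendix}

Besides basic integration theory, we have used the following facts. They
hold on every bounded open set $D$.

\medskip\noindent{\bf(A1)} The space $W$ is reflexive. If $v\in W$, then
$|v|\in W$ and $|\nabla|v||\le|\nabla v|$ a.e. If $D\subset D'$, extension
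by zero maps $W$ into $W^{1,p}_0(D')$ and commutes with $\nabla$. See
\cite{AF} and \cite{LL}.

\medskip\noindent{\bf(A2)} (Sobolev, Rellich--Kondrachov; see
\cite[Chapters 4 and 6]{AF}.) The embedding $W\to L^q(D)$ is compact if
$q<\infty$ and $1/q>1/p-1/n$. For $p<n$ it is bounded when $q=np/(n-p)$,
and it fails for larger $q$. For $p=n$ it fails when $q=\infty$. For $p>n$,
$W$ embeds compactly in $C(\overline D)$, and its elements vanish on
$\partial D$.

In each compact case, $B$ itself is compact in the target space. Indeed, by
reflexivity a sequence in $B$ has a subsequence converging weakly to a
point of $B$, and a compact embedding turns this into norm convergence.

\medskip\noindent{\bf(A3)} (Moser \cite{M}.) For $p=n\ge2$ and $\beta$ as
in Section 3, every real $v\in B$ satisfies
$\int\exp(\beta|v|^{n/(n-1)})\le C_n|D|$. By (A1), the same holds for
complex $v\in B$.

\end{document}
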